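\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\p}{\mathrm{p}}
\newcommand{\es}{\mathrm{es}}
\newcommand{\eql}{\mathrm{eql}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\ohat}{\mathbin{\widehat{\otimes}}}
\newcommand{\An}[1]{\langle #1 \rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A direct computation of the Witt groups of extended quadratic forms over $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Crowley and Nagy determined the Witt group of every quadratic form parameter over the integers, together with all induced homomorphisms. Their proof classifies form parameters and treats the indecomposable ones in turn.

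We give a short proof of their three theorems on Witt groups which needs no classification. We split forms into planes and lift them along a free presentation of the coefficient group, where the main invariant becomes a Gram matrix.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Extended quadratic forms allow the quadratic refinement of an integral bilinear form to take values in an abelian group. Throughout, abelian groups are finitely generated. A \emph{form parameter} $Q=(Q_e,\h,\p)$ consists of an abelian group $Q_e$ and homomorphisms
\[ Q_e \xrightarrow{~\h~} \Z \xrightarrow{~\p~} Q_e \qquad\text{with}\qquad \h\p\h=2\h, \quad \p\h\p=2\p. \]
Then $\h\p(1)=1+\epsilon$ for a sign $\epsilon$, and $Q$ is \emph{symmetric} if $\epsilon=1$ and \emph{anti-symmetric} if $\epsilon=-1$. A \emph{$Q$-form} $(X,\lambda,\mu)$ is an $\epsilon$-symmetric bilinear form $\lambda \colon X\times X\to\Z$ on a free abelian group, together with a function $\mu\colon X\to Q_e$ satisfying
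\[ \mu(x+y)=\mu(x)+\mu(y)+\p\lambda(x,y) \qquad\text{and}\qquad \h\mu(x)=\lambda(x,x). \]
Such forms occur in Wall's classification of highly connected manifolds \cite{Wa}. General theories are due to Baues \cite{Bau}, Ranicki \cite{R} and Schlichting \cite{S}. Our notation follows Crowley and Nagy \cite{CN}.

\subsection{The Witt group functor}

A $Q$-form is \emph{nonsingular} if $\lambda$ is unimodular. A \emph{$\lambda$-lagrangian} of a nonsingular form is a half-rank summand on which $\lambda$ vanishes. It is a \emph{lagrangian} if $\mu$ also vanishes on it, and a form with a lagrangian is \emph{metabolic}. The \emph{Witt group} $W_0(Q)$ is the monoid of isometry classes of nonsingular $Q$-forms under orthogonal sum, modulo metabolic forms. Inverses are given by $(X,-\lambda,-\mu)$. A \emph{morphism} $\alpha \colon P\to Q$ is a homomorphism $P_e\to Q_e$ commuting with $\h$ and $\p$, and composing $\mu$ with $\alpha$ makes $W_0$ a functor.

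We reprove the three theorems by which Crowley and Nagy compute this functor, namely \cite[Theorems 1.1, 1.2 and 1.5, with Corollary 1.6]{CN}. The first concerns the \emph{standard} form parameters
\begin{align*}
Q_+&=(\Z,2,1), & \Z^P_k&=\bigl(\Z\oplus\Z_{2^k},(1,0),(2,-1)^{\rm t}\bigr)\quad(1\le k\le\infty), & Q^+&=(\Z,1,2),\\
Q_-&=(\Z_2,0,1), & \Z^\Lambda_k&=(\Z_{2^k},0,2^{k-1})\quad(2\le k<\infty), & Q^-&=(0,0,0),
\end{align*}
where $\Z_{2^\infty}=\Z$. They are the indecomposable ones by \cite[Theorem 1.4]{CN}, but we do not use this. Let $\sigma$ denote the signature and $c$ the Arf invariant. The invariant $\rho$ is recalled in Section~\ref{ss:std}.

\begin{theorem}\label{t:std}
There are isomorphisms
\[ \sigma\colon W_0(Q_+)\to8\Z,\qquad (\sigma,\rho)\colon W_0(\Z^P_k)\to\Z\oplus\Z_{2^{k-1}},\qquad \sigma\colon W_0(Q^+)\to\Z \]
and $c\colon W_0(Q_-)\to\Z_2$. The groups $W_0(\Z^\Lambda_k)$ and $W_0(Q^-)$ are trivial.
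\end{theorem}

For an abelian group $G$, put $Q\oplus G=(Q_e\oplus G,\h\oplus0,\p\oplus0)$, and let $\pr\colon Q\oplus G\to Q$ be the projection. We recall Baues' quadratic tensor product $G\otimes_\Z Q$ in Section~\ref{ss:qtp}, and the \emph{split norm} $N\colon W_0(Q\oplus G)\to G\otimes_\Z Q$, called $\tilde F$ in \cite{CN}, in Section~\ref{ss:norm}.

\begin{theorem}\label{t:split}
For every form parameter $Q$ and abelian group $G$, the split norm maps $\Ker\, W_0(\pr)$ isomorphically onto $G\otimes_\Z Q$. Hence
\[ (W_0(\pr),N)\colon W_0(Q\oplus G)\to W_0(Q)\oplus(G\otimes_\Z Q) \]
is an isomorphism. It is natural in $Q$ and $G$.
\end{theorem}

Together with the classical groups $W_0(Q^+)$ and $W_0(Q_-)$, this gives identifications
\begin{equation}\label{eq:ident}
(\sigma,N)\colon W_0(Q^+\oplus A)\cong\Z\oplus\Gamma(A),\qquad (c,N)\colon W_0(Q_-\oplus A)\cong\Z_2\oplus\Lambda_1(A).
\end{equation}
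Here $\Gamma(A)$ is Whitehead's quadratic functor \cite{Wh}, with universal quadratic map $\gamma\colon A \to \Gamma(A)$ and bracket $[a,b]=\gamma(a+b)-\gamma(a)-\gamma(b)$. The group $\Lambda_1(A)$ is the quotient of $A\otimes A$ by the elements $a\otimes b+b\otimes a$, and $a\ohat b$ is the class of $a\otimes b$.

For symmetric $P$, let $\pi\colon P_e\to SP:=P_e/\p(\Z)$ be the quotient map and let $v\colon SP\to\Z_2$ be induced by $\h$. The \emph{extended symmetrisation} is the morphism $\es=(\h,\pi)\colon P\to Q^+\oplus SP$. Put
\[ \Sigma(v)=\bigl\langle (1,\gamma(a)),\ (0,[u,u']),\ (8,0) \bigm| v(a)=1,\ v(u)=v(u')=0\bigr\rangle\le\Z\oplus\Gamma(SP). \]
For anti-symmetric $P$ we have $\h=0$, and $t:=\p(1)$ satisfies $2t=0$. Define $v'\colon\Z_2\to P_e$ by $v'(1)=t$. The \emph{extended quadratic lift} is the morphism $\eql\colon Q_-\oplus P_e\to P$, $(j,a)\mapsto jt+a$. Put
\[ K(v')=\bigl\langle (1,t\ohat t),\ (0,a\ohat a+a\ohat t)\bigm| a\in P_e\bigr\rangle\le\Z_2\oplus\Lambda_1(P_e). \]
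The main theorem describes $W_0$ on all objects and morphisms.

\begin{theorem}\label{t:main}
Let $P$ be a form parameter, and make the identifications \eqref{eq:ident}.
\begin{enumerate}
\item[a)] If $P$ is symmetric, then $W_0(\es)$ is injective and its image is $\Sigma(v)$.
\item[b)] If $P$ is anti-symmetric, then $W_0(\eql)$ is surjective and its kernel is $K(v')$.
\end{enumerate}
The resulting isomorphisms $W_0(P)\cong\Sigma(v)$ and $W_0(P)\cong(\Z_2\oplus\Lambda_1(P_e))/K(v')$ are natural: for a morphism $\alpha$, the map $W_0(\alpha)$ is induced by $\Id\oplus\Gamma(S\alpha)$ or $\Id\oplus\Lambda_1(\alpha)$ respectively.
\end{theorem}

\subsection{Earlier work and the method of proof}

In \cite{CN}, Theorem~\ref{t:std} is proved case by case, using Wall's computation \cite[Theorem 2]{Wa} for $\Z^P_\infty$. Theorem~\ref{t:split} is proved by constructing an inverse to $N$ and finding an isometry for each relation of $G\otimes_\Z Q$. Theorem~\ref{t:main} is then assembled from these two results, the classification of form parameters, exact sequences of quadratic functors and, for Part b), a comparison of the orders of two finite groups.

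We replace these steps by two observations. First, a surjection of form parameters induces a surjection of Witt groups whose kernel is generated by planes. For $\eql$, the invariants of these planes give the defining generators of $K(v')$. Second, when the coefficient group is free, the norm is the restriction of the form to a distinguished family of vectors, so a vanishing norm produces a lagrangian. We reduce to this case by lifting along a free presentation and correcting the lift by planes. Theorem~\ref{t:std} then follows by substitution.

Several ingredients come from \cite{CN}: the split norm, the planes which realise its values, the description of symmetric $P$-forms in Section~\ref{ss:sym}, and the use of rank one forms and $E_8$ to find the image of $W_0(\es)$. Lifting of forms also appears there, along $\Z^P_\infty\to\Z^P_k$ and along $\eql$. Proposition~\ref{p:quot} is in the spirit of Bak's results on changing the form parameter \cite{Bak}. Lemmas~\ref{l:chi} and~\ref{l:right} belong to Baues' theory \cite{Bau}, and splitting off planes and sublagrangian reduction are standard. We prove everything we use except the classical facts in Theorem~\ref{t:classical}.

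\subsection*{Organisation}
Section~\ref{s:prelim} treats planes and the quadratic tensor product. We prove Theorem~\ref{t:split} in Section~\ref{s:split}, and Theorems~\ref{t:main} and~\ref{t:std} in Section~\ref{s:nat}.

\section{Preliminaries}\label{s:prelim}

In this section we collect the elementary facts needed later. We use the identities $\epsilon\h=\h$ and $\epsilon\p=\p$, which restate the axioms of a form parameter, without comment.

\subsection{Planes and surjections of form parameters}

Let $X$ have basis $x_1,\dots,x_n$. For arbitrary $q_i\in Q_e$ and $n_{ij}\in\Z$ ($i<j$), there is a unique $Q$-form on $X$ with $\mu(x_i)=q_i$ and $\lambda(x_i,x_j)=n_{ij}$. Indeed, $\lambda$ is determined by symmetry and $\lambda(x_i,x_i)=\h(q_i)$, and $\mu$ is given by
\begin{equation}\label{eq:basis}
\mu\Bigl(\sum_i m_ix_i\Bigr)=\sum_i\Bigl(m_iq_i+\binom{m_i}{2}\p\h(q_i)\Bigr)+\sum_{i<j}m_im_j\,\p(n_{ij}).
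\end{equation}

\begin{definition}
For $q_0,q\in Q_e$ with $\h(q_0)=0$, the \emph{plane} $\An{q_0,q}$ is the $Q$-form with basis $e,e'$ such that $\mu(e)=q_0$, $\mu(e')=q$ and $\lambda(e,e')=1$.
\end{definition}

Planes are nonsingular, and $\An{0,q}$ is metabolic.

\begin{lemma}\label{l:planes}
A nonsingular $Q$-form with a $\lambda$-lagrangian $L$ is an orthogonal sum of planes $\An{q_0,q}$ with $q_0\in\mu(L)$.
\end{lemma}

\begin{proof}
If $L\neq0$, choose a primitive $e\in L$ and an $e'$ with $\lambda(e,e')=1$. They span a plane $U$, and $X=U\oplus U^\perp$. Since $l-\lambda(l,e')e\in U^\perp$ for every $l\in L$, we have $L=\Z e\oplus(L\cap U^\perp)$. So $L\cap U^\perp$ is a $\lambda$-lagrangian of $U^\perp$, and we conclude by induction.
\end{proof}

\begin{proposition}\label{p:quot}
Let $\alpha\colon P\to P'$ be a morphism such that $P_e\to P'_e$ is onto, with kernel $R$. Then $W_0(\alpha)$ is onto, and its kernel is generated by the planes $\An{r,q}$ with $r\in R$ and $q\in P_e$.
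\end{proposition}

\begin{proof}
Every $P'$-form lifts to a $P$-form, by lifting its values on a basis. The planes $\An{r,q}$ are defined because $\h(R)=0$, and they become metabolic over $P'$.

Suppose that a $P$-form $\xi$ represents an element of the kernel. After lifting a metabolic $P'$-form, we obtain a $P$-form $\eta$ such that both $\eta$ and $\xi\oplus\eta$ become metabolic over $P'$. Each of these two forms has a $\lambda$-lagrangian on which $\mu$ takes values in $R$. By Lemma~\ref{l:planes}, each is a sum of planes $\An{r,q}$.
\end{proof}

\subsection{Classical forms}

For Parts a)--c) of the next theorem see \cite[Chapter II, \S\S4--6]{MH}, and for Part d) see \cite[Chapter III]{Br}.

\begin{theorem}\label{t:classical}
Let $(X,\lambda)$ be a unimodular symmetric bilinear form over $\Z$.
\begin{enumerate}
\item[a)] If $\lambda$ is indefinite, then $\lambda(x,x)=0$ for some $x\ne0$.
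\item[b)] (van der Blij) If $w \in X$ is \emph{characteristic}, that is, $\lambda(x,w)\equiv\lambda(x,x) \bmod 2$ for all $x$, then $\lambda(w,w)\equiv\sigma(\lambda) \bmod 8$.
\item[c)] There is an even unimodular form $E_8$ of signature $8$.
\item[d)] (Arf) There is an isomorphism $c\colon W_0(Q_-)\to\Z_2$ with $c\An{i,j}=ij$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{l:lag}
In a unimodular symmetric form of signature zero, every subgroup on which $\lambda$ vanishes lies in a $\lambda$-lagrangian. In particular, $\sigma\colon W_0(Q^+)\to\Z$ is an isomorphism.
\end{lemma}

\begin{proof}
Enlarge the subgroup to a maximal subgroup $L$ on which $\lambda$ vanishes. Then $L$ is a summand, and $L^\perp/L$ is unimodular of signature zero with no non-zero isotropic vector. By Theorem~\ref{t:classical}~a), $L^\perp=L$, so $L$ has half rank. For the last claim, a $Q^+$-form is just a symmetric bilinear form, and the form $(\Z,1)$ has signature $1$.
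\end{proof}

\subsection{The quadratic tensor product}\label{ss:qtp}

For $g,g'\in G$ and $q\in Q_e$, take symbols $g\otimes q$, additive in $q$, and $[g,g']$, additive in each variable. The group $G\otimes_\Z Q$ is generated by these symbols, subject to
\begin{equation}\label{eq:rel}
(g+g')\otimes q=g\otimes q+g'\otimes q+\h(q)[g,g'],\qquad [g,g]=g\otimes\p(1).
\end{equation}
Our $[g,g']$ is written $[g,g']\otimes1$ in \cite{CN}. Note that $0\otimes q=0$, and that expanding $[g+g',g+g']$ gives $[g',g]=\epsilon[g,g']$. The relations identify $G\otimes_\Z Q^+$ with $\Gamma(G)$, where $g\otimes1=\gamma(g)$. They identify $G\otimes_\Z Q_-$ with $\Lambda_1(G)$, where $[g,g']=g\ohat g'$ and $g\otimes1=g\ohat g$.

Let $X$ be free and let $X^*=\Hom(X,\Z)$. The $Q$-forms on $X^*$ are a group under pointwise addition. For $x,y\in X$ we define two such forms by their values on $\phi,\psi\in X^*$:
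\begin{align*}
\chi(x\otimes q)&\colon & \lambda(\phi,\psi)&=\h(q)\phi(x)\psi(x), & \mu(\phi)&=\phi(x)q+\tbinom{\phi(x)}{2}\p\h(q),\\
\chi([x,y])&\colon & \lambda(\phi,\psi)&=\phi(x)\psi(y)+\epsilon\phi(y)\psi(x), & \mu(\phi)&=\phi(x)\phi(y)\p(1).
\end{align*}

\begin{lemma}\label{l:chi}
These formulas define an isomorphism $\chi$ from $X\otimes_\Z Q$ to the group of $Q$-forms on $X^*$, which is natural in $X$. If $x_i$ and $x_i^*$ are dual bases, then
\[ \chi^{-1}(X^*,\lambda,\mu)=\sum_i x_i\otimes\mu(x_i^*)+\sum_{i<j}\lambda(x_i^*,x_j^*)[x_i,x_j]. \]
\end{lemma}

\begin{proof}
The formulas are natural in $X$. They respect \eqref{eq:rel} because $\binom{m+n}2=\binom m2+\binom n2+mn$ and $m+2\binom m2=m^2$. By \eqref{eq:rel}, every element of $X\otimes_\Z Q$ can be written as $\sum_i x_i\otimes q_i+\sum_{i<j}n_{ij}[x_i,x_j]$. Its image is the unique form with $\mu(x_i^*)=q_i$ and $\lambda(x_i^*,x_j^*)=n_{ij}$, so $\chi$ is bijective.
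\end{proof}

\begin{lemma}\label{l:right}
If $G=F/R$, then the kernel of $F\otimes_\Z Q\to G\otimes_\Z Q$ is generated by the elements $r\otimes q$ and $[r,z]$, where $r\in R$, $z\in F$ and $q\in Q_e$.
\end{lemma}

\begin{proof}
These elements lie in the kernel. Modulo them, the symbols $z\otimes q$ and $[z,z']$ depend only on $q$ and the images of $z,z'$ in $G$. They satisfy the defining relations of $G\otimes_\Z Q$, and so give an inverse to the induced map.
\end{proof}

\section{Split form parameters}\label{s:split}

In this section we prove Theorem~\ref{t:split}. We write a $(Q\oplus G)$-form as $(X,\lambda,\mu,f)$, where $(X,\lambda,\mu)$ is a $Q$-form and $f\colon X\to G$ is a homomorphism.

\subsection{The split norm}\label{ss:norm}

If $\lambda$ is nonsingular, define an isomorphism $X^*\to X$, $\phi\mapsto\phi^\sharp$, by $\lambda(x,\phi^\sharp)=\phi(x)$.

\begin{definition}
Let $\xi=(X,\lambda,\mu,f)$ be nonsingular, and let $\xi^\sharp$ be the pullback of $(X,\lambda,\mu)$ to $X^*$ along $\sharp$. The \emph{split norm} of $\xi$ is $N(\xi)=f_*\chi^{-1}(\xi^\sharp)\in G\otimes_\Z Q$.
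\end{definition}

We use two descriptions of $N$. First, suppose that $G$ is free, and put $\phi^f=(\phi\circ f)^\sharp\in X$ for $\phi\in G^*$. By the naturality of $\chi$,
\begin{equation}\label{eq:gram}
\chi N(\xi)\ \text{ is the pullback of $(X,\lambda,\mu)$ along }\ G^*\to X,\ \phi\mapsto\phi^f.
\end{equation}
Second, for any $G$, take bases $x_i$ and $y_j$ of $X$ with $\lambda(x_i,y_j)=\delta_{ij}$. Lemma~\ref{l:chi} gives the formula of \cite[\S4.3]{CN},
\[ N(\xi)=\sum_i f(x_i)\otimes\mu(y_i)+\sum_{i<j}\lambda(y_i,y_j)[f(x_i),f(x_j)]. \]
So $N$ is additive under orthogonal sum and natural in $Q$ and $G$. For a plane with $x_1=e$ and $x_2=e'$, we have $y_1=e'-\lambda(e',e')e$ and $y_2=\epsilon e$, and therefore
\begin{equation}\label{eq:plane}
N\An{(q_0,g),(q,g')}=[g,g']+g\otimes\bigl(q-\p\h(q)-\h(q)q_0\bigr)+\epsilon\,(g'\otimes q_0).
\end{equation}
This vanishes when $(q_0,g)=0$. By Lemma~\ref{l:planes}, $N$ vanishes on metabolic forms, and so it is defined on $W_0(Q\oplus G)$.

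\subsection{The reduced Witt group}

\begin{proof}[Proof of Theorem~\ref{t:split}]
The map $q\mapsto\bar q:=q-\p\h(q)$ is an involution of $Q_e$, and by \eqref{eq:plane}
\begin{equation}\label{eq:gen}
N\An{(0,g),(q,g')}=[g,g']+g\otimes\bar q.
\end{equation}
These planes lie in $\Ker\, W_0(\pr)$ and their norms generate $G\otimes_\Z Q$. So the restriction of $N$ is onto.

For injectivity, it suffices to show that a Witt class of norm zero comes from $W_0(Q)$, because $\pr$ is a retraction onto $Q$. Write $G=F/R$ with $F$ free, and lift the class to $W_0(Q\oplus F)$. The norm of the lift lies in the kernel of $F\otimes_\Z Q\to G\otimes_\Z Q$. By Lemma~\ref{l:right} and \eqref{eq:gen}, this kernel is generated by the norms of the planes $\An{(0,r),(q,z)}$ with $r\in R$ and $z\in F$, which become metabolic over $Q\oplus G$. Hence there is a lift of norm zero, and we may assume that $G$ is free.

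Represent the class by $(X,\lambda,\mu,f)$. After adding metabolic planes $\An{0,(0,g)}$, we may assume that $f$ is onto. Then $T=\{\phi^f\mid\phi\in G^*\}$ is a summand of $X$ with $T^\perp=\Ker f$, and $\lambda$ and $\mu$ vanish on $T$ by \eqref{eq:gram}. Consider
\[ L=\{(x+y,x)\mid x\in T^\perp,\ y\in T\}\le X\oplus X. \]
This is a summand of rank $\rk\, T^\perp+\rk\, T=\rk\, X$. Adding $y\in T$ to $x\in T^\perp$ changes neither $\mu(x)$ nor the pairing of $x$ with $T^\perp$, and $f(x+y)=0$. So $L$ is a lagrangian of $(X,\lambda,\mu,f)\oplus(X,-\lambda,-\mu,0)$. Therefore our class is represented by $(X,\lambda,\mu,0)$, which comes from $W_0(Q)$.

Finally, $W_0(\pr)$ is split surjective, so $(W_0(\pr),N)$ is an isomorphism. Both components are natural.
\end{proof}

\section{The Witt group of an arbitrary form parameter}\label{s:nat}

In this section we prove Theorem~\ref{t:main} and deduce Theorem~\ref{t:std}. For a morphism $\alpha$ we have $\es\circ\alpha=(\Id\oplus S\alpha)\circ\es$ in the symmetric case and $\alpha\circ\eql=\eql\circ(\Id\oplus\alpha)$ in the anti-symmetric case. Since the identifications \eqref{eq:ident} are natural, the last assertion of Theorem~\ref{t:main} follows from Parts a) and b).

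\subsection{The symmetric case}\label{ss:sym}

Put $A=SP$. Since $\h\p=2$, the map $(\h,\pi)$ identifies $P_e$ with the group of pairs $(n,a)\in\Z\oplus A$ such that $n\equiv v(a) \bmod 2$. So a $P$-form is the same as a $(Q^+\oplus A)$-form $(X,\lambda,f)$ satisfying
\[ \lambda(x,x)\equiv vf(x) \bmod 2\qquad\text{for all }x\in X, \]
where we omit the refinement $x\mapsto\lambda(x,x)$ from the notation. Following Nagy \cite{N}, we call such triples \emph{geometric}. Both sides of the congruence are additive, so it can be checked on a basis. A lagrangian is a $\lambda$-lagrangian on which $f$ vanishes, and $W_0(\es)=(\sigma,N)$.

Let $U_n(u,a)$ be the plane $\An{(0,u),(n,a)}$. It has signature zero, and it is geometric if and only if $v(u)=0$ and $n\equiv v(a) \bmod 2$. By \eqref{eq:gen},
\begin{equation}\label{eq:U}
N(U_n(u,a))=[u,a]-n\gamma(u).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main} a)]
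\emph{The image.} The generators $(1,\gamma(a))$, $(0,[u,u'])$ and $(8,0)$ of $\Sigma(v)$ are realised, in order, by the geometric forms $(\Z,1,f)$ with $f(1)=a$, $U_0(u,u')$, and $E_8$ with $f=0$.

Conversely, we can reduce the signature of any nonsingular geometric form to zero by adding copies of these forms or their negatives. If $v\ne0$ we use the rank one forms. If $v=0$, then $\lambda$ is even, so $8$ divides $\sigma$ by Theorem~\ref{t:classical}~b), and we use $E_8$. By Lemmas~\ref{l:lag} and~\ref{l:planes}, the result is a sum of geometric planes $U_n(u,a)$. Since $2\gamma(u)=[u,u]$, formula \eqref{eq:U} shows that the invariant of such a plane is congruent modulo $\Sigma(v)$ to $(0,[u,a])$ if $v(a)=0$, and to
\[ (0,[u,a]+\gamma(u))=(1,\gamma(a+u))-(1,\gamma(a)) \]
if $v(a)=1$. Both elements lie in $\Sigma(v)$.

\emph{Injectivity.} Take a nonsingular $P$-form with $\sigma=0$ and $N=0$. Write $A=F/R$ with $F$ free, and choose $\omega\in F^*$ lifting the composition $F\to A\xrightarrow{v}\Z_2$. Lift the form to a triple $\xi=(X,\lambda,f)$ with $f\colon X\to F$. It is geometric with respect to $\omega \bmod 2$, and $N(\xi)$ lies in the kernel of $\Gamma(F)\to\Gamma(A)$. Put
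\[ D=\bigl\langle [r,z]-n\gamma(r)\bigm| r\in R,\ z\in F,\ n\equiv\omega(z) \bmod 2\bigr\rangle\le\Gamma(F). \]
The generators of $D$ are the norms of the planes $U_n(r,z)$, which are geometric and become metabolic $P$-forms. By adding these planes and their negatives to $\xi$, we may change $N(\xi)$ by any element of $D$, while $\xi$ remains a geometric lift of the given Witt class.

We claim that $N(\xi)\in D$. Modulo $D$, each $[r,z]$ is a multiple of $\gamma(r)$. Also $\gamma$ is additive on $R$ modulo $D$, because $\omega$ is even on $R$ and so $[r,r']\in D$ for $r,r'\in R$. By Lemma~\ref{l:right}, we may therefore assume that $N(\xi)=\gamma(r)$ for a single $r\in R$. Then \eqref{eq:gram} reads
\[ \lambda(\phi^f,\psi^f)=\phi(r)\psi(r)\qquad\text{for all }\phi,\psi\in F^*. \]
Since $\xi$ is geometric, $\omega^f$ is characteristic. So $\phi(r)^2\equiv\phi(r)\omega(r)\equiv0 \bmod 2$ for every $\phi$, and hence $r=2z$ for some $z\in F$. Theorem~\ref{t:classical}~b) gives $4\omega(z)^2=\lambda(\omega^f,\omega^f)\equiv\sigma=0 \bmod 8$, so $\omega(z)$ is even. Thus $\gamma(r)=4\gamma(z)=[r,z]$ lies in $D$, as claimed.

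We may now assume that $N(\xi)=0$. By \eqref{eq:gram}, $\lambda$ vanishes on $\{\phi^f\mid\phi\in F^*\}$, and by Lemma~\ref{l:lag} this subgroup lies in a $\lambda$-lagrangian $L$. For $l\in L$ we have $\phi(f(l))=\lambda(l,\phi^f)=0$ for every $\phi$, so $f(L)=0$. Hence $\xi$ is metabolic, and so is the $P$-form it induces.
\end{proof}

\subsection{The anti-symmetric case}

\begin{proof}[Proof of Theorem~\ref{t:main} b)]
The homomorphism $\eql\colon\Z_2\oplus P_e\to P_e$ is onto, with kernel $\{0,(1,t)\}$. By Proposition~\ref{p:quot}, $W_0(\eql)$ is onto, and its kernel is generated by the planes $\An{(1,t),(j,a)}$ with $j\in\Z_2$ and $a\in P_e$. By Theorem~\ref{t:classical}~d) and \eqref{eq:plane}, the map $(c,N)$ sends such a plane to
\[ (j,\ t\ohat a+j\,t\ohat t-a\ohat a)=j\,(1,t\ohat t)+(0,\ a\ohat a+a\ohat t), \]
where we have used $2t=0$ and $2(a\ohat a)=0$. These elements generate $K(v')$.
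\end{proof}

\subsection{The standard form parameters}\label{ss:std}

For $P=\Z^P_k$, the map $(m,n)\mapsto m+2n$ identifies $SP$ with $\Z_{2^{k+1}}$, and $v$ is reduction mod $2$. Given a nonsingular $P$-form $(X,\lambda,\mu)$, lift $\pi\mu\colon X\to\Z_{2^{k+1}}$ to $\omega\in X^*$ and put
\[ \rho=\bigl(\sigma-\lambda(\omega^\sharp,\omega^\sharp)\bigr)/8\ \in\ \Z_{2^{k-1}}. \]
The following proof also shows that $\rho$ is well-defined.

\begin{proof}[Proof of Theorem~\ref{t:std}]
The cases $Q^+$ and $Q_-$ are Lemma~\ref{l:lag} and Theorem~\ref{t:classical}~d). For $Q_+$ we have $SQ_+=0$, so $\Sigma(v)=8\Z$.

By Lemma~\ref{l:chi}, $\Gamma(\Z)=\Z$ with $\gamma(m)=m^2$ and $[m,n]=2mn$. Lemma~\ref{l:right} then gives $\Gamma(\Z_{2^{k+1}})=\Z_{2^{k+2}}$. By \eqref{eq:gram} and naturality, the norm of a $\Z^P_k$-form is $\lambda(\omega^\sharp,\omega^\sharp) \bmod 2^{k+2}$. Odd squares are congruent to $1$ mod $8$, so
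\[ \Sigma(v)=\{(s,m)\in\Z\oplus\Z_{2^{k+2}}\mid s\equiv m \bmod 8\}. \]
The map $(s,m)\mapsto(s,(s-m)/8)$ is an isomorphism from this group to $\Z\oplus\Z_{2^{k-1}}$, and its composition with $W_0(\es)$ is $(\sigma,\rho)$.

For $P=\Z^\Lambda_k$ or $Q^-$, the group $P_e$ is cyclic and $t\in2P_e$. If $b$ generates $P_e$, then $\Lambda_1(P_e)$ is generated by $b\ohat b$ and is killed by $2$. So $a\ohat t=0$ for every $a$, and $K(v')$ contains $(1,0)$ and $(0,b\ohat b)$. Hence $W_0(P)=0$.
\end{proof}

\end{document}
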